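\documentclass[prd,amsmath,amssymb,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\nn}{\nonumber}
\newcommand{\vk}{{\bf k}}
\newcommand{\hk}{\hat{\bf k}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vS}{{\bf S}}
\newcommand{\vs}{\bm{\sigma}}
\newcommand{\vp}{\bm{\pi}}
\newcommand{\cA}{\bm{\mathcal A}}
\newcommand{\cB}{\bm{\mathcal B}}
\newcommand{\cE}{\bm{\mathcal E}}

\begin{document}

\title{Spin dependence of charmonium hybrid radiative transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radiative transitions from the lowest $c\bar c$ hybrid multiplet to
$\eta_c$ and $J/\psi$ in non-relativistic QCD through order $1/m^2$. The seven
multipoles are shown to depend on three constants, with the magnetic dipoles
obeying an interval rule. The slope of this rule contains a term, absent from
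earlier calculations, that is proportional to the hybrid admixture in the
$J/\psi$. It accounts for the lattice results for $\eta_{c1}\to J/\psi\gamma$
and for the C-violating amplitude $\eta_{c1}\to\eta_c\gamma$. With lattice
input we predict about $250$~keV for $0^{-+}\to J/\psi\gamma$ and a strongly
suppressed $2^{-+}\to J/\psi\gamma$, reversing the order found in the most
recent model calculation.
\end{abstract}

\maketitle

\section{Introduction}

Mesons with an excited gluon field have been studied in models for several
decades \cite{Horn,Isgur}, and are by now an established part of the lattice
spectrum \cite{Dudek11,Liu,Cheung}. In charmonium the lightest ones form a
multiplet with $J^{PC}=1^{--},(0,1,2)^{-+}$. The vector, $Y$, has the quarks in
a spin singlet. The other three states, among them the exotic
$\eta_{c1}(1^{-+})$, have the quarks in a triplet. The same multiplet appears
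in the Born-Oppenheimer effective theory \cite{Berwein,Oncala}.

Photon emission tests this picture. A quenched lattice calculation \cite{DET}
gave $\Gamma(Y\to\eta_c\gamma)=42(18)$~keV and
$\Gamma(\eta_{c1}\to J/\psi\gamma)=115(16)$~keV. A calculation with dynamical
quarks \cite{Delaney} gives $30$ and $105$~keV, as reported in \cite{JS}.
Transitions between hybrids and ordinary mesons were considered in the flux
tube model by Close and Dudek \cite{Close}. In the Coulomb gauge, Guo,
Y\'epez-Mart\'inez and Szczepaniak \cite{GYS} reduced the four decays to
$\eta_c$ and $J/\psi$ to one overlap integral. Their widths are therefore
nearly equal, and the ratio
${\cal R}=\Gamma(Y\to\eta_c\gamma)/\Gamma(\eta_{c1}\to J/\psi\gamma)$ is close
to one, against $0.37(16)$ on the lattice. Recently Jafarzade and Swanson
\cite{JS} evaluated the photon-gluon seagull vertex and its $1/m^2$ spin-orbit
corrections in a constituent gluon model. They obtained $22$~keV for the $Y$
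but only $14$~keV for the $\eta_{c1}$, and left the discrepancy open. A second
lattice quantity, the amplitude $\eta_{c1}\to\eta_c\gamma$ with the photon
attached to the quark alone, vanishes in \cite{GYS} and is too small by more
than a factor of four in \cite{JS}.

In this work we trace both problems to one missing contribution. The photon can
flip a quark spin while the gluonic excitation is absorbed through the
chromomagnetic moment. Each vertex is of order $1/m$, so their product is of
the same order as the spin-orbit terms. The second vertex is known to mix
hybrids with quarkonia \cite{Barnes,Burch,Oncala,Schlosser}, but it was not
included in the radiative amplitudes of \cite{GYS,JS}. We sum this contribution
over all intermediate states and express it through a matrix element that has
already been computed on the lattice. We also obtain relations among the
multipoles of the four decays that require no model of the gluon field, no
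Born-Oppenheimer approximation and no expansion in the photon momentum.

Section~\ref{sec:form} contains the derivation. In Section~\ref{sec:num} we
compare with lattice data, add the new term to the model of \cite{JS}, and give
predictions for the $0^{-+}$ and $2^{-+}$ hybrids. Section~\ref{sec:sum} is a
summary, and the algebra is collected in the appendices.

\section{\label{sec:form}Hybrid transitions in non-relativistic QCD}

We consider a quark ($n=1$) and an antiquark ($n=2$) of mass $m$, with
positions $\vx_n$, spins $\vs_n/2$, color generators $T_n^a$ and charges
$q_1=-q_2=q=\frac23\sqrt{4\pi\alpha}$. The gluons are fully dynamical. Light
quarks are omitted, as in \cite{DET}, so that the hybrids have no strong
decays. Let
\begin{equation}
\vp_n={\bf p}_n-g{\bf A}^a(\vx_n)T_n^a,\qquad
{\bf B}_n=g{\bf B}^a(\vx_n)T_n^a,
\end{equation}
with ${\bf E}_n$ defined like ${\bf B}_n$. The NRQCD Hamiltonian
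\cite{Manohar} is $H=H_0+V+V'$, where
\begin{align}
H_0&=H_{\rm stat}+\sum_n\frac{\vp_n^2}{2m}+\dots,\nn\\
V&=-\frac{c_F}{2m}\sum_n\vs_n\cdot{\bf B}_n .
\label{H}
\end{align}
Here $H_0$ contains all spin-independent terms and $V'$ the spin-dependent
terms of order $1/m^2$ and higher. The gluon Hamiltonian in the presence of
static sources, $H_{\rm stat}$, commutes with $\vx_n$ and $\vs_n$ and satisfies
$i[H_{\rm stat},\vp_n]={\bf E}_n$.

An emitted photon of momentum $\vk$ is described by the amplitudes
\begin{equation}
\cA=\bm\epsilon^*,\qquad \cE=-ik\bm\epsilon^*,\qquad \cB=\hk\times\cE ,
\end{equation}
multiplied by $\phi_n=e^{-i\vk\cdot\vx_n}$. Through order $1/m^2$ the emission
vertex is $W=W_0+W_M+W_S$, with \cite{BJV}
\begin{align}
W_0={}&-\sum_n\frac{q_n}{m}\,\cA\cdot\vp_n\phi_n ,\nn\\
W_M={}&-c_M\sum_n\frac{q_n}{2m}\,\vs_n\cdot\cB\,\phi_n ,\nn\\
W_S={}&-\sum_n\frac{q_n}{8m^2}\,\vs_n\cdot\Big[(2c_M-1)\,
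\cE\times\{\vp_n,\phi_n\}\nn\\
&\qquad\qquad-2(2c_F-1)\,{\bf E}_n\times\cA\,\phi_n\Big].
\label{W}
\end{align}
At tree level $c_F=c_M=1$. The seagull vertex is the gluon field term in $W_0$.

We keep $H_0$ unexpanded and treat the spin-dependent interactions as
perturbations. In counting powers of $1/m$, the photon momentum, the quark
momenta and the level spacings of $H_0$ are of order $m^0$. The expansion
parameter is thus the ratio of a spin-dependent matrix element to a level
spacing, about $0.2$ in charmonium. In particular we assume that no
non-exotic hybrid is strongly mixed with a nearby conventional state.

\subsection{Meson and hybrid basis}

Eigenstates of $H_0$ are products of a quark spin state and a state of the
remaining degrees of freedom. For $\eta_c$ and $J/\psi$ the latter is a scalar,
$|Q\rangle$. For the hybrid multiplet it is a state $|h,\ve\rangle$ with angular
momentum $j=1$ and the same parity, so that its polarization $\ve$ is an axial
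vector. Both include every Fock component generated by $H_0$. Under conjugation
of the gluon field combined with the exchange $1\leftrightarrow2$ of positions
and colors, $|Q\rangle$ is even and $|h,\ve\rangle$ is odd. Coupling ${\bf j}$
to $\vS=(\vs_1+\vs_2)/2$ gives the four hybrids, for which
\begin{equation}
x\equiv\langle\vS\cdot{\bf j}\rangle=0,\,-2,\,-1,\,1
\label{x}
\end{equation}
in the order $1^{--},0^{-+},1^{-+},2^{-+}$. Since the four have different
$J^{PC}$, they are the correct zeroth order states.

With the hybrid at rest, the meson recoiling with momentum $-\vk$ and the
momentum delta function removed, rotations and parity imply
\begin{align}
\langle Q|\phi_n|h,\ve\rangle&=0,\label{zero}\\
\langle Q|\vp_1\phi_1|h,\ve\rangle&=-\frac{im\mu_0}{2}\,\vk\times\ve,
\label{mu0}\\
\langle Q|{\bf B}_1\phi_1|h,\ve\rangle&=\lambda_T\ve
+(\lambda_L-\lambda_T)\hk(\hk\cdot\ve).
\label{lam}
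\end{align}
The first matrix element vanishes because the only available invariant,
$\vk\cdot\ve$, is a pseudoscalar. The other two define the functions
$\mu_0(k)$ and $\lambda_{L,T}(k)$.

\subsection{Spin current matrix elements}

By Eq.~(\ref{zero}), $W_M$ contributes only through the corrections that $V$
induces in the initial and final states. Written out in perturbation theory,
this is a sum over all quarkonium and hybrid levels, and it contains products
of $\vs_1$ and $\vs_2$ that could give each member of the multiplet an
independent amplitude.

The sum can be avoided by using the equation of motion, as is done for
electric multipoles in Siegert's theorem \cite{Siegert}. Exact eigenstates of
$H$ with $E_i-E_f=k$ satisfy
\begin{equation}
\langle f|W_M|i\rangle=\frac1k\langle f|[W_M,H]|i\rangle .
\label{id}
\end{equation}
Since $W_M$ depends only on $\vx_n$ and $\vs_n$, it commutes with
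$H_{\rm stat}$. The commutator in Eq.~(\ref{id}) is therefore of order $1/m^2$,
and to this order it may be evaluated between unperturbed states. The matrix
element of $[W_M,H_0]$ then vanishes by Eq.~(\ref{zero}), and $[W_M,V']$ is of
order $1/m^3$. What remains is
\begin{equation}
[W_M,V]=\frac{ic_Mc_F}{2m^2}\sum_nq_n\,
\vs_n\cdot(\cB\times{\bf B}_n)\,\phi_n .
\label{comm}
\end{equation}
Terms with both spins have dropped out, because operators on different quark
lines commute.

Up to terms of order $1/m^3$, the transition amplitude is consequently the
matrix element, between unperturbed spin states, of
\begin{align}
{\cal T}=\langle Q|\,&W_0+W_S+\frac1k[W_M,V]\nn\\
&+W_0G_hV+VG_QW_0\,|h,\ve\rangle .
\label{T}
\end{align}
Here $G_h$ and $G_Q$ are the resolvents of $H_0$ at the initial and final
energies, with the initial and final level removed, respectively. They do not
depend on spin, so each term in Eq.~(\ref{T}) contains at most one Pauli
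matrix. The argument applies separately to emission from each quark line,
${\cal T}={\cal T}_1+{\cal T}_2$.

\subsection{Transition matrix elements and the interval rule}

The only parity-conserving structure without spin is $\cB\cdot\ve$. There are
two structures linear in a spin, $(\vs\cdot\hk)(\cE\cdot\ve)$ and
$(\vs\cdot\cE)(\hk\cdot\ve)$. Their difference is a magnetic dipole and their
sum an electric quadrupole, and we write
\begin{align}
M(\vs)&=i\cB\cdot(\vs\times\ve),\nn\\
E(\vs)&=i\big[(\vs\cdot\hk)(\cE\cdot\ve)+(\vs\cdot\cE)(\hk\cdot\ve)\big].
\label{ME}
\end{align}
The amplitude for emission from the quark is then
\begin{equation}
{\cal T}_1=\frac q2\Big\{\mu_0\,\cB\cdot\ve
+\sum_n\big[a_nM(\vs_n)+d_nE(\vs_n)\big]\Big\},
\label{T1}
\end{equation}
where the first term follows from $W_0$ and Eq.~(\ref{mu0}). By charge
conjugation ${\cal T}_2$ is the same expression with
$\vs_1\leftrightarrow\vs_2$. Hence
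\begin{equation}
{\cal T}=q\big\{\mu_0\,\cB\cdot\ve+\mu_1M(\vS)+\mu_2E(\vS)\big\},
\label{Tfull}
\end{equation}
with $\mu_1=a_1+a_2$ and $\mu_2=d_1+d_2$. Time reversal makes the three
constants relatively real, and we take $\mu_0>0$.

The spin sums of Appendix~\ref{app:spin} give the decay widths
\begin{align}
\Gamma&=K\big[(\mu_0+x\mu_1)^2+w\,\mu_2^2\big],\nn\\
K&=\frac{16}{27}\,\alpha k^3\,\frac{E_f}{M_i},
\label{width}
\end{align}
where $w=0,0,1,9/5$ in the order of Eq.~(\ref{x}).

The four decays allow seven multipoles: four $M_1$, two $E_2$ and one $M_3$.
Equation~(\ref{width}) therefore contains four relations. The dipole moments
$\mu(J^{PC})=\mu_0+x\mu_1$ obey the interval rule
\begin{align}
\mu(0^{-+})&=2\mu(1^{-+})-\mu(1^{--}),\nn\\
\mu(2^{-+})&=2\mu(1^{--})-\mu(1^{-+}),
\label{rule}
\end{align}
the values of $\Gamma_{E_2}/K$ for the $2^{-+}$ and $1^{-+}$ are in the ratio
$9/5$, and the $M_3$ amplitude vanishes.

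The physical photon momenta of the four decays are slightly different. At first
order the mass shifts are themselves proportional to $x$, so the resulting
change in $\mu_0(k)$ is absorbed in $\mu_1$ and the rule is unaffected. The
models of \cite{GYS} and \cite{JS} are special cases of Eq.~(\ref{Tfull}), with
$\mu_1=0$ and $\mu_1>0$, respectively.

Equation~(\ref{T1}) also gives the C-violating amplitude
$\eta_{c1}\to\eta_c\gamma$. If we normalize it by applying Eq.~(\ref{width}) to
$2{\cal T}_1$, its dipole moment is
\begin{equation}
\mu_{CV}=\sqrt2\,|a_1-a_2| .
\label{CV}
\end{equation}

\subsection{Spin-dependent moments}

The second and third terms of Eq.~(\ref{T}) are evaluated in
Appendix~\ref{app:me}. The result is
\begin{align}
a_1&=-\frac{c_M}{m}\,\frac{\theta_L+\theta_T}{2}
+\bar c\,\frac{k}{4m}\,\mu_0+\delta_1, & a_2&=\delta_2,\nn\\
d_1&=\frac{c_M}{m}\,\frac{\theta_L-\theta_T}{2}
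+\bar c\,\frac{k}{4m}\,\mu_0+\delta_1', & d_2&=\delta_2',
\label{main}
\end{align}
where $\bar c=c_F+c_M-1$, the $\delta$'s stand for the last two terms of
Eq.~(\ref{T}), and
\begin{equation}
\theta_{L,T}(k)=\frac{c_F\lambda_{L,T}(k)}{m\Delta},\qquad \Delta=M_i-M_f .
\label{theta}
\end{equation}
We have replaced $k$ in the denominator of Eq.~(\ref{id}) by $\Delta$. The two
differ by the recoil energy, which is beyond our accuracy, and $\Delta$ is what
results when the center of mass motion is separated first.

The functions $\theta_{L,T}$ have a simple meaning. At $k=0$,
Eqs.~(\ref{H}) and (\ref{lam}) give
$|\langle J/\psi|V|Y\rangle|=c_F|\lambda|/m$, where
$\lambda=\lambda_L(0)=\lambda_T(0)$. Thus $\theta\equiv\theta_{L,T}(0)$ is the
amplitude of the hybrid $Y$ in the $J/\psi$. The factor $c_M/m$ is the moment of
the allowed transition $J/\psi\to\eta_c\gamma$. In effect, the $\eta_{c1}$ makes
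an allowed spin flip to the $Y$ component of the $J/\psi$. In
$Y\to\eta_c\gamma$ the admixtures in the initial and final states both
contribute, and they cancel.

We have not computed the $\delta$'s, and Eqs.~(\ref{rule}) and (\ref{CV}) do
not depend on their values. They describe orbital emission from states
distorted by $V$. Like $\mu_0$, they vanish for a pointlike $S$-wave pair at
rest, whereas $\theta$ stays finite in that limit. The sum $\delta_1+\delta_2$
involves only the spin-conserving part of $V$, which splits the multiplet by
about $60x$~MeV \cite{Cheung}. With excitation energies of $300$~MeV or more
\cite{Oncala}, we expect $|\delta_1+\delta_2|\lesssim0.2\mu_0$. This is an
estimate and not a bound. If the $\delta$'s are neglected,
\begin{equation}
\mu_1\simeq-\frac{c_M}{m}\,\frac{\theta_L+\theta_T}{2}
+\bar c\,\frac{k}{4m}\,\mu_0,
\qquad |\mu_1|\simeq\frac{\mu_{CV}}{\sqrt2}.
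\label{approx}
\end{equation}
These two relations can be tested with existing data.

\section{\label{sec:num}Radiative transitions: Numerical results and discussion}

All numbers below follow from inserting published lattice and model results in
the formulas above. We use the hybrid masses adopted in \cite{JS}, $4.400$,
$4.279$, $4.300$ and $4.456$~GeV in the order of Eq.~(\ref{x}). The values of
$k$ and $K$ are listed in Table~\ref{tab:widths}. Moments are given in
GeV$^{-1}$. In the spin-orbit term we set $\bar c=1$ and $m=1.5$~GeV.

\subsection{Comparison with lattice results}

\subsubsection{$Y(1^{--})\to\eta_c\gamma$ and
$\eta_{c1}(1^{-+})\to J/\psi\gamma$}

The widths of \cite{DET} give
\begin{equation}
\mu_0=0.089(19),\qquad|\mu_0-\mu_1|=0.178(12).
\label{inputs}
\end{equation}
With $\mu_2\simeq k\mu_0/4m$, the quadrupole is less than $1\%$ of the
$\eta_{c1}$ width and has been dropped. There are two solutions,
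\begin{equation}
\mu_1=-0.089(23)\quad\mbox{or}\quad\mu_1=+0.267(23).
\label{sol}
\end{equation}
The dynamical widths, converted with the same masses, give $\mu_0=0.076$ and,
for the first solution, $\mu_1=-0.094$.

\subsubsection{C-violating transition $\eta_{c1}(1^{-+})\to\eta_c\gamma$}

In \cite{JS} the lattice result of \cite{DET} for this single-line amplitude is
converted to a norm $A\simeq0.067(9)$~GeV, defined so that the corresponding
width would be $kA^2/8\pi M_i^2$. Doubling $A$ and using Eq.~(\ref{width}), we
find $\mu_{CV}=0.099(13)$. Equation~(\ref{approx}) then gives
\begin{equation}
|\mu_1|\simeq0.070(9).
\label{det2}
\end{equation}
This agrees with the first solution in Eq.~(\ref{sol}) and is far from the
second.

\subsubsection{Hybrid admixture in the $J/\psi$}

Burch and Toussaint \cite{Burch} computed the matrix element of $V$ between
the lowest eigenstates of $H_0$ in lattice NRQCD, which is the quantity that
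enters Eq.~(\ref{theta}). They found $|\theta|=0.150(8)\,c_B$, where $c_B$ is
the lattice counterpart of $c_F$. It equals one at tree level and $1.1$--$1.3$
if tuned to the $J/\psi$--$\eta_c$ splitting. They caution that the systematic
errors at the charm mass are large.

We take $c_M/m=0.63$ from the $J/\psi\to\eta_c\gamma$ form factor
$\hat V(0)=1.89(3)$ of \cite{DET}. For the $k$ dependence we use the Gaussian
overlap $\theta_{L,T}(k)/\theta=e^{-k^2/8b^2}=0.80$, with $b$ given below. As
shown in Section~\ref{sec:model}, the constituent gluon model gives $\theta$
the same sign as $\mu_0$. For $c_B=1$--$1.3$ the mixing term in
Eq.~(\ref{approx}) is then between $-0.076$ and $-0.099$. The spin-orbit term is
$+0.015$, and
\begin{equation}
\mu_1\simeq-(0.06\mbox{--}0.08).
\label{det3}
\end{equation}
Together with the central value of $\mu_0$ this gives
$\Gamma(\eta_{c1}\to J/\psi\gamma)\simeq80$--$110$~keV and
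${\cal R}\simeq0.4$--$0.5$, without any use of the lattice $\eta_{c1}$ data.

The three determinations, Eqs.~(\ref{sol}), (\ref{det2}) and (\ref{det3}), rest
on different correlation functions, and they agree within errors. The choice
between the solutions in Eq.~(\ref{sol}) does not depend on the sign taken from
the model. With the opposite sign and $|\theta|=0.25$, the largest value
considered in \cite{Burch}, $\mu_1$ would still be only $0.14$.

\begin{table*}
\caption{Widths in keV and, in the last row, the single-line norm $A$ in GeV.
The two entries for Ref.~\cite{GYS} correspond to its two normalizations. The
column ``with mixing'' is the model of Ref.~\cite{JS} with Eq.~(\ref{rho})
added and no parameter changed. The column ``interval rule'' uses
Eq.~(\ref{inputs}) and shows statistical errors only; its last entry also uses
Eq.~(\ref{approx}). The dynamical lattice widths are those given in
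Ref.~\cite{JS}, where the first is a reconstruction.}
\label{tab:widths}
\begin{tabular}{lcccccccc}\hline\hline
Transition & $k$ [GeV] & $10^3K$ [GeV$^3$] & Ref.~\cite{GYS} &
Ref.~\cite{JS} & With mixing & Interval rule & Quenched \cite{DET} &
Dynamical \cite{Delaney}\\ \hline
$Y\to\eta_c\gamma$ & 1.188 & 5.29 & 39, 126 & 22 & 22 & input & 42(18) & 30\\
$0^{-+}\to J/\psi\gamma$ & 1.019 & 3.49 & 32, 116 & 6 & 220 & 250(60) & -- & --\\
$\eta_{c1}\to J/\psi\gamma$ & 1.035 & 3.64 & 32, 116 & 14 & 96 & input &
115(16) & 105\\
$2^{-+}\to J/\psi\gamma$ & 1.152 & 4.90 & 32, 116 & 41 & 2 & $\lesssim11$ &
-- & --\\ \hline
$(\eta_{c1}\to\eta_c\gamma)_{CV}$ & 1.115 & 4.44 & 0 & 0.0145 & 0.077 &
0.085(22) & 0.067(9) & --\\ \hline\hline
\end{tabular}
\end{table*}

\subsection{\label{sec:model}Constituent gluon model}

The mixing term can be added to the calculation of \cite{JS} without a new
parameter. There the hybrid is an $S$-wave pair, with a Gaussian wave function
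of width $\alpha_H$, coupled to one transverse electric gluon. The final meson
is a Gaussian of width $\beta$. We define $b^2=\alpha_H^2+\beta^2$ and show in
Appendix~\ref{app:model} that, for any gluon orbital,
\begin{equation}
\lambda_L=4b^2m\,\mu_0 ,
\label{lamL}
\end{equation}
where $\mu_0$ is the seagull moment. The difference between $\lambda_T$ and
$\lambda_L$ is a few percent and will be neglected. With $c_F=c_M=1$, the mixing
term is then $-\rho\mu_0$, where
\begin{equation}
\rho=\frac{4b^2}{m\Delta}=\frac{12}{m\Delta\langle r^2\rangle}
\label{rho}
\end{equation}
and $\langle r^2\rangle$ is taken with the product of the two quark wave
functions.

Equation~(\ref{rho}) explains why a term of order $1/m^2$ competes with the
leading one. The seagull moment is proportional to the squared size of the
pair, and the mixing term is not. A value of $\rho$ near one therefore does not
signal a failure of the expansion in $\theta$.

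The parameters of \cite{JS} are $m=1.479$~GeV, $\alpha_H=0.415$~GeV,
$\beta_{J/\psi}=0.66$~GeV and $\beta_{\eta_c}=0.71$~GeV. They give
$\rho=1.39$, $1.37$ and $1.21$ for the $0^{-+}$, $1^{-+}$ and $2^{-+}$. From
Table~I of that paper, the corresponding widths with the seagull alone are
$\Gamma_{\rm sg}=20.0$, $20.7$ and $25.5$~keV. Its spin-orbit terms amount to
$\mu_1=\mu_2=s\mu_0$, with $s=0.22$ fixed by the $0^{-+}$ entry. Thus
\begin{equation}
\Gamma=\Gamma_{\rm sg}\big\{[1+x(s-\rho)]^2+w s^2\big\}.
\label{model}
\end{equation}
At $\rho=0$ this gives $6$, $14$ and $40$~keV, reproducing the published $6$,
$14$ and $41$~keV. With mixing the widths become $220$, $96$ and $2$~keV, while
$Y\to\eta_c\gamma$ is unchanged. The single-line amplitude, for which
$\rho=1.39$, is multiplied by $(\rho-s)/s$ and rises from $0.0145$ to
$0.077$~GeV.

Both quantities that the model underestimated are now within about one standard
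deviation of the lattice values. As an indication of higher orders, using $k$
instead of $\Delta$ in Eq.~(\ref{rho}) changes the $\eta_{c1}$ width to
$117$~keV and the single-line amplitude to $0.094$~GeV. The $\delta$'s are not
included in these numbers.

\subsection{$0^{-+}\to J/\psi\gamma$ and $2^{-+}\to J/\psi\gamma$}

We know of no lattice results for these two decays. The interval rule,
Eq.~(\ref{rule}), with the first solution in Eq.~(\ref{sol}), gives
\begin{equation}
\mu(0^{-+})=0.27(3),\qquad\mu(2^{-+})=0.00(4).
\end{equation}
The quadrupole, estimated from $\mu_2\simeq k\mu_0/4m$, adds about $3$~keV to
the $2^{-+}$ width. Hence
\begin{align}
\Gamma(0^{-+}\to J/\psi\gamma)&=250(60)\ \mbox{keV},\nn\\
\Gamma(2^{-+}\to J/\psi\gamma)&\lesssim11\ \mbox{keV},
\label{pred}
\end{align}
with one-standard-deviation statistical errors. The dynamical lattice input
gives $240$ and $4$~keV. These numbers are independent of the constituent gluon
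model, and they agree with Eq.~(\ref{model}).

The rule is violated at order $1/m^3$, for example by the difference between
the $\eta_c$ and $J/\psi$ wave functions. To illustrate the effect, we assign an
additional independent error of $0.02$, roughly a quarter of $\mu_0$, to each of
the four moments. The ranges then widen to $150$--$370$~keV for the $0^{-+}$ and
to below about $25$~keV for the $2^{-+}$.

The enhancement of the $0^{-+}$ does not depend on the choice of solution, since
Eq.~(\ref{rule}) implies
\begin{equation}
|\mu(0^{-+})|\ge2|\mu(1^{-+})|-|\mu(1^{--})| .
\end{equation}
The $0^{-+}$ width in Eq.~(\ref{pred}) is about forty times that of \cite{JS}
and twice the larger value of \cite{GYS}.

\section{\label{sec:sum}Summary and Outlook}

We derived the amplitudes for radiative decays of the lowest hybrid multiplet
to $S$-wave quarkonia through order $1/m^2$. The equation of motion for the
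spin current makes them linear in the quark spin, which leaves three constants
for seven multipoles. The equality of the four magnetic dipoles found in
\cite{GYS} is replaced by the interval rule, Eq.~(\ref{rule}). Its slope,
Eq.~(\ref{main}), contains the hybrid admixture in the $J/\psi$ multiplied by
the quark magnetic moment. This term has the size needed to explain the lattice
ratio ${\cal R}$ and the C-violating amplitude. In the constituent gluon model
it also has the required sign, and it removes the two discrepancies found in
\cite{JS}.

Several things remain to be done. We took $\mu_0$ from the lattice or from a
model, and we only estimated the $\delta$'s. The dependence of $\theta_{L,T}$
on $k$ could be obtained from the mixing potentials now being computed on the
lattice \cite{Schlosser,deJonge}. Coupling to open charm, which may be important
for the physical states, was not included. Transitions to $P$-wave charmonia
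also receive mixing contributions at order $1/m^2$, and these have not been
evaluated here.

The most direct test would be a lattice calculation of the $0^{-+}$ and
$2^{-+}$ decays to $J/\psi\gamma$. The ratio of these two widths is about $1$ in
\cite{GYS} and $1/7$ in \cite{JS}, while we expect it to be of order ten or
larger.

\appendix

\section{\label{app:spin}Spin wave functions and multipole decomposition}

A triplet hybrid is $\sum\Psi^{ia}|h,\ve_i\rangle|a\rangle$, where $a$ is the
Cartesian index of the quark spin. For $J=0,1,2$,
\begin{equation}
\Psi^{ia}=\frac{\delta^{ia}}{\sqrt3},\qquad
\frac{\varepsilon^{iac}u^c}{\sqrt2},\qquad u^{ia},
\end{equation}
with $u^c$ a unit vector and $u^{ia}$ a normalized symmetric traceless tensor.
In this basis $(S^l)_{ba}=-i\varepsilon^{lba}$, and likewise for ${\bf j}$.

For a final $J/\psi$ with spin index $b$, the structure $\cB\cdot\ve$ gives
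${\cal B}^l\Psi^{lb}$, and $M(\vS)$ gives
\begin{equation}
{\cal B}^l\big[(\vS\cdot{\bf j})\Psi\big]^{lb}=x\,{\cal B}^l\Psi^{lb}.
\end{equation}
Summed over $b$ and averaged over initial spins,
$|{\cal B}^l\Psi^{lb}|^2$ becomes $k^2/3$ for each photon helicity. The same
average holds for $Y\to\eta_c\gamma$.

The structure $E(\vS)$ gives $-i\varepsilon^{lba}N^{il}\Psi^{ia}$, where
$N^{il}=i(\hat k^i{\cal E}^l+\hat k^l{\cal E}^i)$ is symmetric and traceless,
with $N^{il}N^{il*}=2k^2$. Its square, summed over $b$ and all nine initial
states, is $4k^2$. It vanishes for $J=0$. For $J=1$ it equals
$N^{bc}u^c/\sqrt2$ up to a phase, which contributes $k^2$ to the sum. This
leaves $3k^2$ for $J=2$. The spin averages are therefore $w k^2/3$, with
$w=0,1,9/5$. Dipole and quadrupole do not interfere in these sums, and
Eq.~(\ref{width}) follows from
\begin{equation}
\Gamma=\frac{k}{2\pi}\,\frac{E_f}{M_i}\,\frac{1}{2J+1}
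\sum_{\rm spins,\,helicity}|{\cal T}|^2 .
\end{equation}

For the single-line transition to the $\eta_c$ we need the singlet-triplet
matrix elements
$\langle0|\sigma_1^l|a\rangle=-\langle0|\sigma_2^l|a\rangle=\delta^{la}$. For
$J=1$ the quadrupole drops out, and
\begin{equation}
|2{\cal T}_1|=q\,|a_1-a_2|\,|\varepsilon^{lai}{\cal B}^l\Psi^{ia}|
=\sqrt2\,q\,|a_1-a_2|\,|\cB\cdot{\bf u}| ,
\end{equation}
which is Eq.~(\ref{CV}).

\section{\label{app:me}Mixing and spin-orbit matrix elements}

We use $\cB\times\hk=\cE$, $\cA\cdot(\vk\times\ve)=-i\cB\cdot\ve$, and
\begin{align}
i(\vs\cdot\hk)(\cE\cdot\ve)&=\tfrac12\big[E(\vs)+M(\vs)\big],\nn\\
i(\vs\cdot\cE)(\hk\cdot\ve)&=\tfrac12\big[E(\vs)-M(\vs)\big].
\label{split}
\end{align}

With Eq.~(\ref{lam}), the $n=1$ term of Eq.~(\ref{comm}) divided by $\Delta$ has
the matrix element
\begin{align}
&\frac{iq\,c_M}{2m}\Big[\theta_T\,\vs_1\cdot(\cB\times\ve)
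+(\theta_L-\theta_T)(\vs_1\cdot\cE)(\hk\cdot\ve)\Big]\nn\\
&\quad=\frac{q\,c_M}{2m}\Big[-\frac{\theta_L+\theta_T}{2}M(\vs_1)
+\frac{\theta_L-\theta_T}{2}E(\vs_1)\Big].
\label{mixME}
\end{align}

In $W_S$ the ordering of $\vp_n$ and $\phi_n$ is immaterial by
Eq.~(\ref{zero}). Since ${\bf E}_n\phi_n=i[H_0,\vp_n\phi_n]+O(1/m)$,
\begin{equation}
\langle Q|{\bf E}_n\phi_n|h,\ve\rangle
=-ik\langle Q|\vp_n\phi_n|h,\ve\rangle+O(1/m).
\end{equation}
We may thus replace ${\bf E}_n\times\cA$ by $-\cE\times\vp_n$, and the two terms
of $W_S$ combine into
\begin{equation}
W_S\to-\bar c\sum_n\frac{q_n}{2m^2}\,\vs_n\cdot(\cE\times\vp_n)\,\phi_n .
\end{equation}
With Eq.~(\ref{mu0}), the matrix element of the $n=1$ term is
\begin{equation}
\frac{iq\,\bar c\,k\mu_0}{4m}(\vs_1\cdot\hk)(\cE\cdot\ve)
=\frac q2\,\frac{\bar c\,k\mu_0}{4m}\big[M(\vs_1)+E(\vs_1)\big].
\label{soME}
\end{equation}
Comparing Eqs.~(\ref{mixME}) and (\ref{soME}) with Eq.~(\ref{T1}) gives
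Eq.~(\ref{main}). Neither expression contains $\vs_2$, so $a_2$ and $d_2$ come
only from the last two terms of Eq.~(\ref{T}).

\section{\label{app:model}Constituent gluon model expressions}

Let $\vy={\bf r}/2$ be the position of the quark relative to the midpoint of the
pair. Let ${\bf G}(\vy)$ be the matrix element of $g{\bf A}^aT_1^a$ that
annihilates the constituent gluon at that point. The corresponding matrix
element of ${\bf B}_1$ is $\nabla\times{\bf G}$, since the term quadratic in the
field has no one-gluon matrix element. The product of the two quark wave
functions, including the Jacobian, is $P(y)\propto e^{-2b^2y^2}$. For a
transverse electric gluon,
\begin{equation}
{\bf Z}(\vk)\equiv\int d\vy\,P\,{\bf G}\,e^{-i\vk\cdot\vy}
=iz(k)\,\vk\times\ve .
\end{equation}
The left side of Eq.~(\ref{mu0}) is $-{\bf Z}$, so $\mu_0=2z/m$.

Integrating by parts and using $\nabla P=-4b^2\vy P$, we find for the left side
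of Eq.~(\ref{lam})
\begin{align}
&\int d\vy\,P\,(\nabla\times{\bf G})\,e^{-i\vk\cdot\vy}
=i\big(4b^2\nabla_k+\vk\big)\times{\bf Z}\nn\\
&\qquad=8b^2z\,\ve+\big(4b^2kz'+k^2z\big)\big[\ve-\hk(\hk\cdot\ve)\big].
\end{align}
Hence $\lambda_L=8b^2z$, which is Eq.~(\ref{lamL}), and
\begin{equation}
\frac{\lambda_T}{\lambda_L}-1
=\frac12\Big(\frac{kz'}{z}+\frac{k^2}{4b^2}\Big).
\end{equation}
For ${\bf G}\propto\ve\times\vy\,e^{-\kappa^2y^2/2}$ one has
$z\propto e^{-k^2/(8b^2+2\kappa^2)}$, and the right side equals
$k^2\kappa^2/[8b^2(4b^2+\kappa^2)]$. It vanishes for a uniform chromomagnetic
field. At $\kappa=0.68$~GeV, the gluon width parameter of \cite{JS}, it is
about $0.04$.

\end{document}
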